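# Second-harmonic transmission eigenvalues without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Background and result

Consider the problem
$$
u_1''+\omega^2u_1=-u_2\bar u_1,\qquad u_2''+4\omega^2u_2=-u_1^2\quad\text{in }(0,1),\qquad u_2=u_2'=0\ \text{ at }0,1. \tag{1}
$$

**Previous results.** Cakoni, Hovsepyan, Lassas and Vogelius [2] conjectured that (1) has nontrivial solutions for all small $\omega$. Ayala, Blanco, Cakoni, Hovsepyan and Vogelius [1] proved this by constructing a smooth symmetric branch for $0\le\omega\le2.03$. They start from a numerical approximation with $8\times91$ Chebyshev coefficients, each a polynomial of degree 50 in $\omega$. They then verify Newton–Kantorovich bounds by computer, in interval arithmetic. I know of no other proof.

**Theorem.** *Let $0<\omega_*<\pi$. There is a family of solutions $(u_1,u_2)$ of (1), jointly $C^\infty$ in $(\omega,x)\in[0,\omega_*]\times[0,1]$, such that*
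$$
u_k(1-x)=\overline{u_k(x)}\quad(k=1,2),\qquad \inf_{0\le \omega\le\omega_*}\|u_1\|_{L^2}>0 .
$$

Taking $\omega_*=2.03$ gives all of Theorem 1.2 of [1]. Theorem 1.1 of [1] follows by taking the solution at frequency $\sqrt q\,\omega$ and setting
$$E_1=\frac{u_1}{\omega^2\sqrt{\chi_1\chi_2}},\qquad E_2=\frac{u_2}{\omega^2\chi_1}.$$

**What is new.** The proof needs no computer, no numerical data and no result from [1] or [2]. Its tools are one-parameter shooting, the maximum principle and the contraction principle. It also replaces $2.03$ by any number below $\pi$.

**Idea.** Instead of validating the branch computed in [1], we construct solutions of large amplitude, whose shape is simple. On each half of the interval, $|u_2|$ forms one arc. A boundary layer of $u_1$ launches $u_2$ from rest, and a rapid oscillation of $u_1$ pulls it back. At the midpoint, $u_1$ is governed by Airy's equation. We construct the two ends and the arc, and then join them.

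The reflection symmetry is taken from [1]. The other borrowed ideas are classical: the Liouville–Green transformation, averaging, and Shilnikov's device of prescribing decaying and growing components at opposite ends of a long interval.

## 2. A change of variables

With dots denoting $d/dt$, consider
$$
\ddot u+\varepsilon^2u=v\bar u,\qquad \ddot v+4\varepsilon^2v=u^2. \tag{2}
$$
This system is invariant under time reversal, conjugation and the rotations $(u,v)\mapsto(e^{i\theta}u,e^{2i\theta}v)$. It conserves $J=\operatorname{Im}(\bar u\dot u+\bar v\dot v)$. We seek a solution on some interval $[0,\ell]$ satisfying:

* **Edge condition.** At $t=0$, $v=\dot v=0$ and $u\ne0$.
* **Centre condition.** At $t=\ell$, after a rotation, $u\in(1+i)\mathbb R$, $\dot u\in(1-i)\mathbb R$, $v\in i\mathbb R$ and $\dot v\in\mathbb R$.

A further rotation by $-\pi/4$ makes $u,v$ real and $\dot u,\dot v$ imaginary at $\ell$. The solution then extends to $[0,2\ell]$ by conjugate reflection, and
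$$
u_1(x)=4\ell^2u(2\ell x),\qquad u_2(x)=-4\ell^2v(2\ell x),\qquad \omega=2\varepsilon\ell \tag{3}
$$
is a nontrivial symmetric solution of (1).

Where $v\neq0$, put
$$
v=w^{2/3}e^{2i\varphi},\qquad u=w^{-1/6}e^{i\varphi}Z,\qquad d\tau=w^{1/3}dt,\qquad w>0.
$$
From now on primes denote $d/d\tau$. Given a parameter $\eta>0$, define real vectors $A=(A_0,A_1)$, $B=(B_0,B_1)$ and real $\Gamma,j$ by
$$
Z=A_0+i\eta B_0,\qquad Z'+i\varphi'Z=A_1+i\eta B_1,\qquad \varphi'=\eta\Gamma,\qquad J=\eta j .
$$
Up to rotation, (2) is equivalent to the following system, with $j$ constant:
$$
\begin{aligned}
w''&=-6\varepsilon^2w^{1/3}+\tfrac32w^{-2/3}(A_0^2-\eta^2B_0^2)+6\eta^2\Gamma^2w,\\
A'&=(A_1,(Q+1)A_0)+\eta^2\Gamma B,\\
B'&=(B_1,(Q-1)B_0)-\Gamma A.
\end{aligned}\tag{4}
$$
Here
$$
\Gamma=\frac{j-A_0B_1+A_1B_0}{2w^{5/3}},\qquad Q=\frac{w''}{6w}-\frac{5w'^2}{36w^2}-\frac{\varepsilon^2}{w^{2/3}},
$$
and $w''$ in $Q$ stands for the right side of the first equation.

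To check this, put $Y=e^{i\varphi}Z$ and use the identities
$$
\ddot u+\varepsilon^2u=w^{1/2}(Y''-QY),\qquad J=\operatorname{Im}(\bar YY')+2w^{5/3}\varphi',
$$
$$
\operatorname{Re}(e^{-2i\varphi}\ddot v)=\tfrac23w^{1/3}w''-4\varphi'^2w^{4/3}.
$$
Given the equation for $u$, the remaining component of the equation for $v$ says exactly that $J$ is constant.

Time reversal changes the signs of $w',A_1,B_1$ and $j$. We write $\Theta(\tau)=(\sin\tau,\cos\tau)$.

## 3. The two ends

We solve initial value problems from both ends of $[0,\ell]$, using real unknowns $a,b,r,z$. At the centre, $t$ is measured backwards from $\ell$.

| End | Substitution | Conditions at $t=0$ | Free initial values |
|---|---|---|---|
| edge ($\kappa=1$) | $u=a+i\eta b,\ v=r+i\eta z$ | $r=\dot r=z=\dot z=b=0$ | $a,\dot a,\dot b$ |
| centre ($\kappa=0$) | $u=\eta(a+ib),\ v=r+i\eta z$ | $b=a,\ \dot b=-\dot a,\ r=\dot z=0$ | $a,\dot a,\dot r,z$ |

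These data satisfy the edge condition (if $a(0)\ne0$) and the centre condition, respectively. In both cases (2) becomes a system polynomial in $\eta$ and $\varepsilon$. At $\eta=\varepsilon=0$ it reads
$$
\ddot a=ra,\qquad \ddot r=\kappa a^2,\qquad \ddot b=-rb+\kappa az,\qquad \ddot z=2\kappa ab, \tag{5}
$$
and $j=\kappa(a\dot b-b\dot a)+r\dot z-z\dot r$.

Where $r>0$, take $\varphi=\frac12\arctan(\eta z/r)$. Define the *state* to be $(w,w',A,B)$ at the edge and $(w,w',A/\eta,B)$ at the centre. The state extends smoothly to $\eta=0$, where we again call its third entry $A$. At $\eta=\varepsilon=0$ we have
$$
w=r^{3/2},\quad w'=\tfrac32\dot r,\quad A_0=w^{1/6}a,\quad B_0=w^{1/6}\Big(b-\frac{\kappa az}{2r}\Big),\quad \Gamma=\Big(\frac z{2r}\Big)', \tag{6}
$$
and (4) becomes
$$
w''=\tfrac32\kappa w^{-2/3}A_0^2,\qquad A'=(A_1,(Q+1)A_0),\qquad B'=(B_1,(Q-1)B_0)-\kappa\Gamma A. \tag{7}
$$

**Lemma 1.** *At each end, the free initial values can be chosen so that the solution of (5) has $a>0$ on $[0,\infty)$, $r>0$ on $(0,\infty)$ and, for a suitable origin of $\tau$,*
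$$
w=\tau+O(1),\quad w'=1+O(e^{-\tau}),\quad A=O(e^{-3\tau/4}),\quad B=\Theta+O(1/\tau) \tag{8}
$$
*as $\tau\to\infty$. Moreover, we can arrange that $j$ takes opposite values, $j_*$ at the edge and $-j_*$ at the centre.*

*Proof.* **Step 1: $a$ and $r$.** At the centre take $r=2t/3$ and $a=\operatorname{Ai}((2/3)^{1/3}t)$, which is positive and decreasing.

At the edge, shoot with $a(0)=1$, $\dot a(0)=s$. Since $r$ is positive and increasing for $t>0$, the quadrants $\{a,\dot a>0\}$ and $\{a,\dot a<0\}$ are forward invariant. The two sets of $s$ for which the solution enters them are therefore open and disjoint. The first contains $s=1$. The second contains $s=-2$: while $t\le1$ and $0\le a\le1$, we have $\ddot a\le r\le\frac12$, so $a$ crosses zero before $t=1$.

Choose $s$ in neither set. Then $a\dot a\le0$, so $a$ is bounded and the solution is global. If $a$ vanished somewhere, it would vanish from then on, and hence identically. Thus $a>0\ge\dot a$.

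At both ends,
$$
\dot a\le-\sqrt r\,a. \tag{9}
$$
Indeed, $f=\dot a+\sqrt r\,a$ satisfies $\dot f\ge\sqrt r f$. If $f$ were ever positive it would grow exponentially, whereas $f\le\sqrt r\,a(0)=O(t)$.

At the edge it follows that $\dot r(\infty)=\int_0^\infty a^2\,dt$ is finite and positive. The scaling $(a,r)\mapsto\lambda^2(a,r)(\lambda t)$ makes it $2/3$. Now $w'\to1$ at both ends. Since $d\tau=\sqrt r\,dt$, (9) gives $a=O(e^{-\tau})$, and so $\dot a=-\int_t^\infty ra\,dt=O(\tau e^{-\tau})$. The first three estimates in (8) follow, and $Q=O(\tau^{-2})$.

**Step 2: $B$.** At the edge take $\dot b(0)=-1$, so that $j<0$. At both ends, (7) gives
$$B'=(B_1,-B_0)+O\big(\tau^{-2}(\kappa+|B|)\big).$$
By Gronwall's inequality and variation of constants, $B=K\Theta(\tau+\tau_0)+O(1/\tau)$ for some $K\ge0$ and $\tau_0$.

If $K>0$, we obtain (8) by shifting $\tau$ and dividing $(b,z)$ at the edge, or $(a,b)$ at the centre, by $K$. At the centre, $j=-\frac23z(0)$ can then be chosen freely without changing the state.

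It remains to exclude $K=0$. At the centre this is immediate, because $B\ne0$ and $(\log|B|)'=O(\tau^{-2})$.

**Step 3: $K\neq0$ at the edge.** Suppose $K=0$. We have $(z/2r)'=\Gamma\sim\frac j2\tau^{-5/3}$, so $z/2r$ converges. The pair $(a,2r)$ solves the linear equations for $(b,z)$. Subtract a multiple of it to make $z/2r\to0$. This preserves $B$, $\Gamma$ and the condition $z(0)=0$.

Integrating $\Gamma$, and using (6) with $B=O(1/\tau)$, we get
$$
z\to-\tfrac32j>0,\qquad \dot b^2+rb^2\to0 .
$$
Also $\dot z\to0$, since $\ddot z=2ab$ is integrable and $z$ converges. Put $G=az$. Then $G\to0$, and (9) shows that $\dot G<0$ for large $t$.

Let $t_0>0$ be any point such that $\dot G\le0$ on $[t_0,\infty)$. We claim that $b\ge0$ on this interval. Otherwise $b$ attains a negative minimum over it, at some $t_1$. Integrating $\frac d{dt}(\dot b^2+rb^2)\ge2G\dot b$ then gives the contradiction
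$$
0<(\dot b^2+rb^2)(t_1)\le-2\int_{t_1}^\infty G\dot b\,dt=2\int_{t_1}^\infty\dot G\,\big(b-b(t_1)\big)\,dt\le0 .
$$

Thus $z$ is convex on $[t_0,\infty)$, so $\dot z\le0$ and $z\ge z(\infty)>0$ there. In particular $\dot G(t_0)<0$. The set of such $t_0$ is therefore nonempty, open and closed in $(0,\infty)$. Letting $t_0\to0$ gives $z(0)>0$, a contradiction. ∎

## 4. The arc

### The averaged profile

For $|\mu|<1$, let $R$ solve
$$
R''=-\tfrac23\mu^2R^{1/3}-\tfrac16(1-\mu^2)R^{-2/3},\qquad R(0)=1,\quad R'(0)=0 .
$$
Then $R$ is even and concave, and
$$
R'^2=1-\mu^2R^{4/3}-(1-\mu^2)R^{1/3}. \tag{10}
$$
It reaches zero at two points $\pm S(\mu)/2$, with slopes $\mp1$. For large $L$, set
$$
\Lambda=\frac LS,\qquad \varepsilon=\frac\mu3\Lambda^{-2/3},\qquad \eta^2=\frac29(1-\mu^2)\Lambda^{-1/3},\qquad w_0(\tau)=\Lambda R\Big(\frac{\tau-L/2}\Lambda\Big).
$$
On $(0,L)$ we then have
$$
w_0''=-6\varepsilon^2w_0^{1/3}-\tfrac34\eta^2w_0^{-2/3}. \tag{11}
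$$
This is the first equation of (4) with $A$ and $\Gamma$ dropped and $B_0^2$ replaced by $\frac12$, the mean of $\sin^2\tau$.

By (3), (10) and the substitution $\rho=R^{2/3}$, this profile predicts the frequency
$$
\Omega(\mu):=2\varepsilon\int_0^Lw_0^{-1/3}d\tau=\int_0^1\frac{2\mu\,d\rho}{\sqrt{1-\sqrt\rho+\mu^2(\sqrt\rho-\rho^2)}} .
$$
The integrand has positive $\mu$-derivative, so $d\Omega/d\mu>0$. Also $\Omega(0)=0$ and $\Omega(1^-)=\pi$. Fix $\mu_0\in(0,1)$ with $\Omega(\mu_0)>\omega_*$, and assume $|\mu|\le\mu_0$ from now on.

Put $d=\min(\tau,L-\tau)$. By (10), the distance $s$ to a nearby zero of $R$ has the form $s=R\,H(R^{1/3},\mu)$, where $H$ is smooth and $H(0,\mu)=1$. Taking cube roots and inverting shows that $R/s$ and $R'$ are smooth functions of $(s^{1/3},\mu)$. Consequently $S$ is smooth, and:

* $w_0/d$, $d/w_0$, $w_0'$, $L^{2/3}\varepsilon$ and $(L^{1/6}\eta)^{\pm1}$ are bounded uniformly in $L$, as is each of their $\mu$-derivatives;
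* $w_0\to\tau$ and $w_0'\to1$ locally uniformly as $L\to\infty$.

### Exact solutions near the profile

We work on $[T,L-T]$. Put $h=\min_{|\mu|\le\mu_0}\eta$ and
$$
w_1=w_0-\tfrac3{16}\eta^2w_0^{-2/3}\cos2\tau,\qquad m=e^{-\tau/2}+he^{-(L-\tau)/2}+h^2 .
$$
Write $w=w_1+y$ and $B=\Theta+D$. For $U=(y,A,D)\in C^1\times C^0\times C^0$, define
$$
\|U\|=\sup_\tau\max\big\{d^{-3/4}|y|,\ d^{1/4}|y'|,\ |A|/m,\ d^{1/2}|D|\big\}.
$$

**Lemma 2.** *There are $c_0,T_0>0$ with the following property. Let $T\ge T_0$, $L\ge4T$, $|j-j_*|\le1$, and let $p\in\mathbb R^4$ satisfy $|p|\le c_0$. Then (4) has exactly one solution with $\|U\|\le1$ and*
$$
\begin{aligned}
y(T)&=T^{3/4}p_1,& (A_0-A_1)(T)&=e^{-T/2}p_2,\\
y(L-T)&=T^{3/4}p_3,& (A_0+A_1)(L-T)&=\eta e^{-T/2}p_4,\qquad D(L/2)=0 .
\end{aligned}
$$
*The map $(p,j,\mu)\mapsto U$ is smooth, and its derivatives of each order are bounded in norm uniformly in $L$.*

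*The same holds for (7) on $[T,\infty)$, for $\kappa=0$ or $1$, with $w_0=w_1=d=\tau$, $m=e^{-\tau/2}$, and only the two conditions at $T$.*

*Proof.* Constants in this proof are independent of $T$ and $L$. Let
$$g(w)=6\varepsilon^2w^{1/3}+\tfrac32\eta^2w^{-2/3}\sin^2\tau,\qquad V=\partial_wg(w_0).$$
Then (4) reads
$$
y''+Vy=N_1,\qquad A'-(A_1,A_0)=N_2,\qquad D'-(D_1,-D_0)=N_3, \tag{12}
$$
where $N_2=(0,QA_0)+\eta^2\Gamma B$, $N_3=(0,QB_0)-\Gamma A$, and
$$
\begin{aligned}
N_1={}&-[w_1''+g(w_1)]-[g(w)-g(w_1)-Vy]\\
&+\tfrac32w^{-2/3}\big[A_0^2-\eta^2(B_0^2-\sin^2\tau)\big]+6\eta^2\Gamma^2w .
\end{aligned}
$$

**The right sides.** For $\|U\|\le1$ and $T$ large, $w$ is comparable to $d$ and $w'=O(1)$. Moreover,
$$\varepsilon^2=O(d^{-4/3}),\qquad \eta^2=O(d^{-1/3}),\qquad m^2=O(d^{-2/3}),\qquad \eta^2=O(m).$$
Hence $\partial_w^kg=O(d^{-1-k})$, $\Gamma=O(d^{-5/3})$ and $Q=O(d^{-2})$.

By (11), $w_0''+g(w_0)=-\frac34\eta^2w_0^{-2/3}\cos2\tau$. The correction in $w_1$ cancels this term up to $O(d^{-2})$. The four terms of $N_1$ are thus $O(d^{-2})$, $O(d^{-3/2})$, $O(d^{-4/3})$ and $O(d^{-7/3})$, the second by Taylor's formula. Therefore
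$$
N_1=O(d^{-4/3}),\qquad N_2=O(d^{-5/3}m),\qquad N_3=O(d^{-5/3}). \tag{13}
$$
The same bounds hold for derivatives of any fixed order in $(U,j,\mu)$. Indeed, the terms are products of the factors just estimated (with Taylor remainders in integral form), and differentiating in $j$, $\mu$ or the weighted entries of $U$ preserves the bound on each factor.

**The linear problem.** Regard the right sides of (12) as given functions, with
$$
|N_1|\le d^{-5/4},\qquad |N_2|\le m,\qquad |N_3|\le d^{-3/2}, \tag{14}
$$
and let $|p|\le1$. We show that there is a unique solution with the stated boundary values, and that $\|U\|\le C$.

For $D$, integrate from $L/2$. The homogeneous flow is a rotation, so $|D|\le2d^{-1/2}$.

For $A$, integrate $A_0-A_1$ forwards from $T$ and $A_0+A_1$ backwards from $L-T$. Both kernels have size $e^{-|\tau-\sigma|}$, and $m(\sigma)\le e^{|\tau-\sigma|/2}m(\tau)$. Hence $|A|\le Cm$.

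For $y$, use the barrier $\psi=w_0^{3/4}$. Equations (10) and (11) give $V\le|w_0''|/(3w_0)$ and $w_0'^2+6w_0|w_0''|\ge1$. Thus
$$
-\psi''-V\psi\ \ge\ w_0^{-5/4}\Big(\tfrac5{12}w_0|w_0''|+\tfrac3{16}w_0'^2\Big)\ \ge\ \tfrac5{72}w_0^{-5/4}.
$$
The maximum principle, applied to $\pm y/\psi$, gives uniqueness, hence existence, and the bound $|y|\le Cd^{3/4}$. The equation then gives $|y''|\le Cd^{-5/4}$. Interpolating on intervals of length $d/2$ gives $|y'|\le Cd^{-1/4}$. Since $\partial_\mu^kV=O(d^{-2})$, differentiating the equation shows that the solution operator also has bounded $\mu$-derivatives.

On $[T,\infty)$ we have $V=0$. There we integrate $y'$, $A_0+A_1$ and $D$ from infinity, as finiteness of the norm requires. The same bounds result, and (13) still holds.

**Contraction.** The bounds (13) improve on (14) by a factor $O(T^{-1/12})$. So (12) is a fixed point equation for a map of size at most $C(c_0+T^{-1/12})$ and Lipschitz constant at most $CT^{-1/12}$ on the unit ball. Choose $c_0$ and $T_0$ to make both at most $\frac12$. The contraction principle with parameters gives existence, uniqueness and smoothness. Differentiating the fixed point equation gives the uniform bounds. ∎

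## 5. Proof of the theorem

By (8), we can fix $T\ge T_0$ so large that both solutions of Lemma 1 have norm less than $1$ on $[T,\infty)$, and their four boundary data at $T$ satisfy $|p|<c_0$. Constants may now depend on $T$. Let $L\to\infty$ through odd multiples of $\pi$, so that the time reversal $\tau\mapsto L-\tau$ preserves $\Theta$.

**Step 1: the matching equations.** Let $\xi\in\mathbb R^9$ consist of the seven free initial values of Section 3 and two stopping times $t_e,t_c$. Let $\xi_*$ correspond to the solutions of Lemma 1, stopped at $\tau=T$.

For $\xi$ in a small closed ball about $\xi_*$ and $L$ large, solve (2) from the edge for time $t_e$ and from the centre for time $t_c$. This gives two final states and two constants $j_e,j_c$. All are smooth in $(\xi,\eta,\varepsilon)$, including at $\eta=\varepsilon=0$.

Take the arc of Lemma 2 with $j=j_e$. At $T$, compare it with the edge state. At $L-T$, reverse it, divide $A$ by $\eta$, and compare it with the centre state. Choose $p$ so that $w$ and $A_0-A_1$ agree in both comparisons. Let $F_L(\xi,\mu)\in\mathbb R^9$ consist of $j_e+j_c$ and the remaining differences, namely those in
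$$
w',\qquad A_0+A_1,\qquad B_0,\qquad B_1
$$
at each end. If $F_L=0$, the three pieces join, after rotations, into a solution of (2) satisfying the edge and centre conditions.

**Step 2: the limit.** Define $F(\xi)$ in the same way at $\eta=\varepsilon=0$, comparing each end with its half-line solution from Lemma 2. This map does not involve $\mu$. By the uniqueness in Lemma 2, $F(\xi_*)=0$.

Fix $(\xi,\mu)$ and view the arc from either end as in Step 1. By (4) and $\|U\|\le1$, every sequence $L\to\infty$ has a subsequence along which the arc converges locally uniformly to a solution of (7) on $[T,\infty)$. This limit has norm at most $1$. At the centre, the bound on $A$ follows from
$$\limsup_{L\to\infty}m(L-\tau)/\eta\le e^{-\tau/2}.$$
By uniqueness, the limit is the half-line solution. Hence $F_L\to F$ pointwise.

Lemma 2 also bounds $F_L$ in $C^2$, uniformly in $L$. By Arzelà–Ascoli, $F_L\to F$ in $C^1$ as functions of $(\xi,\mu)$.

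**Step 3: $\partial_\xi F(\xi_*)$ is invertible.** Let $\delta\xi$ lie in its kernel, and let $\delta$ denote the corresponding first variation, with $\tau=T$ at the stopping time. At each end, the variations of the initial value solution and of the half-line solution solve the same linearized system and agree at $T$. They therefore coincide, and Lemma 2 gives, at fixed $\tau$,
$$
\delta w=O(\tau^{3/4}),\qquad\delta w'\to0,\qquad \delta A=O(e^{-\tau/2}),\qquad\delta B\to0 .
$$
The variation of $t(\tau)$ is $O(\tau)$, while $\dot a$ and $\ddot r$ decay exponentially in $\tau$. So (6) shows that, at fixed $t$,
$$
\delta a\to0,\qquad \delta\dot r\to0 . \tag{15}
$$

At the edge, $(\delta a,\delta r)$ solves
$$\delta\ddot a=r\,\delta a+a\,\delta r,\qquad\delta\ddot r=2a\,\delta a,\qquad \delta r(0)=\delta\dot r(0)=0.$$
The solution space is spanned by two solutions:

* The scaling solution $(2a+t\dot a,\ 2r+t\dot r)$ has $\delta a\to0$ and $\delta\dot r\to2$.
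* The solution with $\delta a(0)=0$, $\delta\dot a(0)=1$ has $\delta a\ge t$, because all coefficients are nonnegative.

Thus (15) forces $\delta a=\delta r=0$. The initial conditions then give $(\delta b,\delta z)=\alpha(b,z)$ for a constant $\alpha$.

At the centre, $\delta r=t\,\delta\dot r(0)$ vanishes by (15). Then $\delta a$ is a decaying solution of the same Airy equation as $a$, so $\delta a=\alpha a$ for some constant $\alpha$. The initial conditions give $\delta b=\alpha b$.

At either end, let $\beta$ be $w(T)^{1/3}$ times the variation of the stopping time. At fixed $\tau$ we then have
$$
\delta B_0=\alpha B_0+\beta B_0'=\alpha\sin\tau+\beta\cos\tau+o(1).
$$
Since $\delta B\to0$, both $\alpha$ and $\beta$ vanish. Finally, $\delta(j_e+j_c)=0$ gives $\delta z(0)=0$ at the centre. Hence $\delta\xi=0$.

**Step 4: the branch.** By Steps 2 and 3, for large $L$ and all $|\mu|\le\mu_0$, the map
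$$\xi\mapsto\xi-\partial_\xi F(\xi_*)^{-1}F_L(\xi,\mu)$$
is a contraction of a fixed small ball about $\xi_*$. Its fixed point $\xi_L(\mu)$ solves $F_L=0$. It is smooth in $\mu$, with first derivative bounded uniformly in $L$.

The resulting solution of (2) has length
$$
\ell=t_e+t_c+\int_T^{L-T}w^{-1/3}d\tau .
$$
By Lemma 2, $w-w_0$ and its total $\mu$-derivative are $O(d^{3/4})$. Hence $w^{-1/3}-w_0^{-1/3}$ and its $\mu$-derivative are $O(d^{-7/12})$, and their integrals are $O(L^{5/12})$. Since $\varepsilon$ and $\partial_\mu\varepsilon$ are $O(L^{-2/3})$,
$$
\omega=2\varepsilon\ell=\Omega(\mu)+O(L^{-1/4})\qquad\text{in }C^1[-\mu_0,\mu_0].
$$

Fix $L$ large. Then $\mu\mapsto\omega$ is smooth, has positive derivative, and its range contains $[0,\omega_*]$. So $\mu$ is a smooth function of $\omega$, and so are the initial data, the length $\ell$ and the rotation angles.

Formula (3) now gives symmetric solutions of (1) that are jointly smooth in $(\omega,x)$. Each has $u_1(0)\ne0$. By continuity and compactness, $\|u_1\|_{L^2}$ is bounded away from zero on $[0,\omega_*]$. ∎
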